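\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\title{Regular Graphs of Degree Five that Allow Two Distinct Eigenvalues}
\author{Claude}
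\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $q(G)$ be the least number of distinct eigenvalues of a real symmetric matrix whose nonzero off-diagonal entries correspond exactly to the edges of $G$. The connected $r$-regular graphs with $q(G)=2$ are known for $r\le 4$. This paper treats $r=5$. A connected $5$-regular graph with more than $28$ vertices, or with diameter at least $5$, has $q(G)=2$ if and only if it is the hypercube $Q_5$ or belongs to one of three explicit infinite classes. Neither threshold can be lowered. It follows that the number of connected $5$-regular graphs with $q(G)=2$ and at most $n$ vertices is $\gamma^{n+o(n)}$, where $\gamma\approx1.2046$. For every $r\ge6$ the corresponding number is $n^{\Theta(n)}$. We also settle a question on regular graphs of odd order.

\medskip
\noindent{\bf Keywords} inverse eigenvalue problem for graphs, orthogonal matrices, $q$-parameter, regular graphs.

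\medskip
\noindent{\bf AMS subject classification} 05C50, 15A18, 15A29.
\end{abstract}

\section{Introduction}

Given a simple graph $G$, let $\mathcal S(G)$ be the set of real symmetric matrices $M=[m_{xy}]$, indexed by $V(G)$, in which an off-diagonal entry $m_{xy}$ is nonzero exactly when $x\sim y$. The diagonal is unrestricted. The \emph{inverse eigenvalue problem} for $G$ is to describe the spectra that occur in $\mathcal S(G)$. One part of it is to find $q(G)$, the least number of distinct eigenvalues of a matrix in $\mathcal S(G)$. A graph with at least one edge has $q(G)=2$ if and only if $\mathcal S(G)$ contains an orthogonal matrix \cite{Ahmadi}.

A connected graph on $n$ vertices with $q(G)=2$ has at least $2n-4$ edges \cite{Sparsity}. Barrett, Fallat, Furst, Nasserasr, Rooney and Tait \cite{Regular} went on to determine the connected regular graphs of degree at most four with $q(G)=2$. All but finitely many of them are the \emph{closed candles} $H_k$, obtained from the cycle $C_k$ by replacing each vertex by two nonadjacent vertices and each edge by $K_{2,2}$. Their proof locates the few edges by which a $4$-regular graph exceeds the lower bound. In degree five the excess grows with $n$, and they left that case open, asking whether there is any infinite family besides $H_k\Box K_2$ \cite[Problem 6.2]{Regular}.

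The closest work on degree five concerns signed graphs, that is, matrices with zero diagonal and entries $0,\pm1$. Signed graphs with orthogonal rows were classified for degree at most four by McKee and Smyth \cite{McKeeSmyth}. For degree five the classification was begun by Stani\'c \cite{Stanic} and completed by Levit, Mohar and Tayfeh-Rezaie \cite{LMT}. It consists of four sporadic examples and three infinite families, two of which already give a positive answer to the question above. The proof in \cite{LMT} depends on the fact that any two vertices have an even number of common neighbors, which fails for general matrices in $\mathcal S(G)$. Other constructions of graphs with $q(G)=2$ that generalize the candles are given by Culver and Kempton \cite{CK}.

Our main theorem (Theorem \ref{Main}) characterizes the connected $5$-regular graphs with $q(G)=2$ that have more than $28$ vertices or diameter at least $5$, with no restriction on the entries of the matrix. There are exponentially many such graphs, whereas signed graphs supply at most three of each large order. We do not list the finitely many remaining examples, which have at most $28$ vertices and diameter at most $4$. In Section \ref{Further} we show that the number of examples is superexponential in every degree above five, and we answer \cite[Problem 6.5]{Regular}.

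\subsection{Preliminaries}

For vertex sets $X$ and $Y$, we write $M[X,Y]$ for the submatrix with rows $X$ and columns $Y$. Vectors in $\R^X$ are extended by zeros to $\R^{V(G)}$, and $\delta_x$ is the standard basis vector at $x$. The set $N[X]$ consists of $X$ and all neighbors of vertices of $X$. To \emph{join} two sets is to put in all edges between them.

As in \cite{Sparsity,Regular}, $N_i(v)$ is the set of vertices at distance $i$ from $v$. If $u\in N_i(v)$ is adjacent to $w\in N_{i+1}(v)$, then $u$ is a \emph{predecessor} of $w$ and $w$ is a \emph{successor} of $u$. We add the words ``from $v$'' when the base vertex is not clear. The following standard fact is the $(x,y)$-entry of $M^2=I$, and we use it constantly without reference.

\begin{lemma}\label{Paths}
Let $M\in\mathcal S(G)$ be orthogonal and let $x,y$ be distinct nonadjacent vertices. Then $\sum_z m_{xz}m_{zy}=0$, where $z$ runs over the common neighbors of $x$ and $y$. In particular, $x$ and $y$ cannot have exactly one common neighbor.
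\end{lemma}

Thus every $y\in N_i(v)$ with $i\ge2$ has at least two predecessors, and a vertex of $N_{i-2}(v)$ adjacent to one of them is adjacent to at least two. If $y$ has exactly two predecessors, then these two have the same predecessors.

Suppose the vertex set is partitioned into \emph{layers} $L_i$, ordered linearly or cyclically, so that every edge lies in a layer or between consecutive layers. Put $D_i=M[L_i,L_i]$ and $B_i=M[L_i,L_{i+1}]$. The relations
\begin{equation}\label{Blocks}
B_{i-1}B_i=0,\qquad D_iB_i+B_iD_{i+1}=0,\qquad B_{i-1}^TB_{i-1}+D_i^2+B_iB_i^T=I
\end{equation}
imply $M^2=I$. For a linear order they are equivalent to it.

We need two known operations. If $q(G)=2$, then $q(G\Box K_2)=2$ \cite[Corollary 6.8]{Ahmadi}. In particular, $q(Q_d)=2$ for every hypercube $Q_d$ with $d\ge1$. \emph{Joined duplication} of a vertex $v$ adds a new vertex adjacent to $v$ and to the neighbors of $v$. It does not increase $q$ for a connected graph \cite[Lemma 2.9]{LOS}.

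\section{Certain 5-Regular Graphs that Allow Two Distinct Eigenvalues}\label{Families}

We define three classes of $5$-regular graphs by their layers. A layer is an independent set unless we say otherwise.

\case{Necklaces.} There are three \emph{beads} and one \emph{cap}, shown in Figure \ref{Beads}. Bead $\mathsf A$ is a single layer inducing $K_2$. Bead $\mathsf B$ has four layers of sizes $2,3,3,2$, with consecutive layers joined. If its middle layers are $\{y_1,y_2,y_3\}$ and $\{z_1,z_2,z_3\}$, then bead $\mathsf C$ is obtained by replacing the edges $y_1z_1,y_2z_2$ with $y_1y_2,z_1z_2$. The cap $\mathsf D$ has three layers of sizes $2,3,3$, with consecutive layers joined, and its last layer is a triangle.

A \emph{necklace} is either a cyclic sequence of beads with at least three layers in all, or a linear sequence of beads (possibly empty) with a cap at each end, the triangles being outermost. In both cases the last layer of each piece is joined to the first layer of the next.

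\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65,v/.style={circle,fill,inner sep=1.6pt}]
\node[v] at (0,.5){}; \node[v] at (0,-.5){}; \draw (0,.5)--(0,-.5);
\node at (0,-1.8){$\mathsf A$};
\foreach \s/\lab in {2/B,8/C,14/D}{
 \foreach \h in {-.5,.5}{\node[v] at (\s,\h){};
   \foreach \a in {-1,0,1}{\draw (\s,\h)--(\s+1.3,\a);}}
 \foreach \a in {-1,0,1}{\node[v] at (\s+1.3,\a){}; \node[v] at (\s+2.6,\a){};}
 \node at (\s+1.95,-1.8){$\mathsf{\lab}$};}
\foreach \s in {2,8}{\foreach \h in {-.5,.5}{\node[v] at (\s+3.9,\h){};
   \foreach \a in {-1,0,1}{\draw (\s+2.6,\a)--(\s+3.9,\h);}}}
\foreach \s in {2,14}{\foreach \a in {-1,0,1}{\foreach \b in {-1,0,1}{\draw (\s+1.3,\a)--(\s+2.6,\b);}}}
\foreach \a/\b in {1/0,1/-1,0/1,0/-1,-1/1,-1/0,-1/-1}{\draw (9.3,\a)--(10.6,\b);}
\draw (9.3,1)--(9.3,0) (10.6,1)--(10.6,0) (16.6,1)--(16.6,-1);
\draw (16.6,1) to[bend left=45] (16.6,-1);
\end{tikzpicture}
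\caption{The three beads and the cap.}\label{Beads}
\end{figure}

\case{Hexagon chains.} A \emph{hexagon chain} has layers $L_1,\dots,L_{2k}$ of size three. Each $L_{2i-1}$ is joined to $L_{2i}$, and the edges between $L_{2i}$ and $L_{2i+1}$ form a $6$-cycle. Either the order is cyclic and $k\ge2$, or it is linear and $L_1,L_{2k}$ are triangles.

\case{Ladders.} A \emph{rung} is a layer made of two pairs of vertices, with a perfect matching between the pairs. Two consecutive rungs are connected by joining the two pairs of the first, one to one, to the two pairs of the second. A \emph{ladder} is either a cyclic sequence of at least three rungs, or a linear sequence of at least two rungs with each end closed in one of two ways: the end rung is completed to $K_4$, or it is joined to an additional layer inducing $K_2$.

\begin{lemma}\label{Existence}
Every necklace, hexagon chain and ladder $G$ has $q(G)=2$.
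\end{lemma}

\begin{proof}
In each case we give blocks with the required zero pattern that satisfy \eqref{Blocks}. Let $\alpha=3/5$ and $\beta=4/5$, and take the orthonormal bases
\[
\bj=\tfrac1{\sqrt2}(1,1)^T,\ \ \bk=\tfrac1{\sqrt2}(1,-1)^T;\qquad
\bu=\tfrac1{\sqrt3}(1,1,1)^T,\ \ \bv=\tfrac1{\sqrt2}(1,-1,0)^T,\ \ \bw=\tfrac1{\sqrt6}(1,1,-2)^T.
\]
The projection $\Pi=I-\bu\bu^T=\bv\bv^T+\bw\bw^T$ has no zero entry.

\case{Case 1: Necklaces.} Between consecutive pieces use the block $\beta\bk\bj^T$. Within the pieces use the following blocks, listed from left to right.
\[
\begin{array}{l|l|l}
&\text{blocks }D_i&\text{blocks }B_i\\ \hline
\mathsf A&\alpha(\bk\bk^T-\bj\bj^T)&\\
\mathsf B&-\alpha I,\ \ \alpha I,\ \ -\alpha I,\ \ \alpha I&\beta\bk\bu^T,\ \ \beta\Pi,\ \ \beta\bu\bj^T\\
\mathsf C&-\alpha I,\ \ D,\ \ -D,\ \ \alpha I&\beta\bk\bu^T,\ \ B,\ \ \beta\bu\bj^T\\
\text{right cap}&-\alpha I,\ \ \alpha I,\ \ \bu\bu^T-\alpha\Pi&\beta\bk\bu^T,\ \ \beta\Pi\\
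\text{left cap}&\bu\bu^T+\alpha\Pi,\ \ -\alpha I,\ \ \alpha I&\beta\Pi,\ \ \beta\bu\bj^T
\end{array}
\]
Here $D=\alpha I+\bigl(\sqrt{1-\beta^2/9}-\alpha\bigr)\bv\bv^T$ and $B=\beta\bw\bw^T-\frac\beta3\bv\bv^T$. The only nonzero off-diagonal entries of $D$ are at $(1,2)$ and $(2,1)$, and the only zeros of $B$ are at $(1,1)$ and $(2,2)$. Every $D_i$ is diagonal in the chosen basis, and \eqref{Blocks} follows from orthonormality and $\alpha^2+\beta^2=1$.

\case{Case 2: Hexagon chains.} Let $B_{2i-1}=\bu\bu^T$ and $B_{2i}=\bv\bw^T-\bw\bv^T$. The zeros of the latter are exactly its diagonal entries. Let $D_i=\Pi$ on a triangle and $D_i=0$ otherwise.

\case{Case 3: Ladders.} Identify the vectors on a rung with $\R^2\otimes\R^2$, the first factor indexing the two pairs. Let $F=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $Z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$. Put $D_i=\alpha F\otimes I$ and $B_i=\beta O_i\otimes\bk\bj^T$, where $O_i$ is $Z$ or $ZF$ according to which pairs are joined. Both choices are orthogonal and anticommute with $F$.

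For a $K_4$ at the right end, use $\alpha F\otimes\bj\bj^T+Z\otimes\bk\bk^T$ as the last diagonal block. For a $K_2$ at the right end, append the blocks $\beta\Theta\otimes\bk$ and $-\alpha\Theta^TF\Theta$, where $\Theta$ is the rotation through $\pi/6$. The left end is treated in the same way with $\bj$ and $\bk$ interchanged.
\end{proof}

Our main theorem says that, apart from $Q_5$, every other example is small.

\begin{theorem}\label{Main}
Let $G$ be a connected $5$-regular graph that has more than $28$ vertices or has diameter at least $5$. Then $q(G)=2$ if and only if $G$ is one of the following:
\begin{enumerate}[(1)]
\item $Q_5$;
\item a necklace;
\item a hexagon chain;
\item a ladder.
\end{enumerate}
\end{theorem}

\noindent\emph{Notes:} Both thresholds are best possible. Let $R_{14,1}$ be the incidence graph of the $2$-$(7,4,2)$ design, which has $q$-value $2$ \cite{McKeeSmyth,Regular}. Then $R_{14,1}\Box K_2$ is $5$-regular with $28$ vertices, diameter $4$ and $q$-value $2$. It contains no $K_{2,3}$, while every graph in (2)--(4) does.

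The three infinite families of \cite{LMT} appear as follows. The cyclic necklaces that use only bead $\mathsf A$ underlie the signed graphs $T_k^+$. The two cyclic ladders with $k$ rungs underlie $T_k\Box K_2$ and $T^*_{2k}$; the first of them is $H_k\Box K_2$.

\medskip
Sufficiency is Lemma \ref{Existence} together with $q(Q_5)=2$. Necessity is proved in Sections \ref{Linked} and \ref{Unlinked}. \emph{In those sections $G$ is a connected $5$-regular graph on $n$ vertices and $M\in\mathcal S(G)$ is a fixed orthogonal matrix.} The proof divides according to whether $M$ has an invariant subspace of a particular sparse form.

\section{Proof of Theorem \ref{Main} for Matrices with a Link}\label{Linked}

A \emph{link} is a pair $(X,Y)$ of disjoint vertex sets, each of size $2$ or $3$, such that
\begin{itemize}
\item $M[X,Y]=\sigma ab^T$, where $\sigma\ne0$ and $a,b$ are unit vectors with supports $X,Y$; and
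\item $\spn(a,b)$ is $M$-invariant.
\end{itemize}
Since $M^2=I$, the second condition follows from $Ma\in\spn(a,b)$.

A \emph{double link} is a pair $(X,Y)=(X_1\cup X_2,Y_1\cup Y_2)$, where $X_1,X_2,Y_1,Y_2$ are disjoint sets of size $2$, such that
\begin{itemize}
\item $M[X,Y]=\sigma_1a_1b_1^T+\sigma_2a_2b_2^T$, where $\sigma_l\neq0$ and $a_l,b_l$ are unit vectors with supports $X_l,Y_l$;
\item $\spn(a_1,a_2,b_1,b_2)$ is $M$-invariant; and
\item $b_1^TMb_2\ne0$.
\end{itemize}
Expanding $a_1^TM^2b_2=0$ shows that the last condition is equivalent to $a_1^TMa_2\ne0$. So both notions are symmetric in $X$ and $Y$.

Fix a link or double link $(X,Y)$. The edges between $X$ and $Y$ need not form a cut, so we pass to a cyclic cover in which they do. Let $\widetilde G$ have vertex set $V(G)\times\Z$, and call the second coordinate the \emph{level}. An edge $xy$ with $x\in X$ and $y\in Y$ lifts to the edges $(x,i)(y,i+1)$. Every other edge $xy$ lifts to the edges $(x,i)(y,i)$. Let $\widetilde M$ be the matrix of $\widetilde G$ in which each edge and each vertex carries the entry of its image in $M$.

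\begin{lemma}\label{Cover}
$\widetilde M^2=I$.
\end{lemma}

\begin{proof}
Write $M=M_0+E+E^T$, where $E$ is $M[X,Y]$ padded with zeros. Let $\mathcal A$ be the span of $a$ (or of $a_1,a_2$), and let $\mathcal B$ be the span of $b$ (or of $b_1,b_2$). Then $E^2=0$, and $M_0$ preserves both $\mathcal A$ and $\mathcal B$. We have
\[
I=M^2=C+F+F^T,\qquad\text{where}\quad C=M_0^2+EE^T+E^TE,\quad F=M_0E+EM_0.
\]
The matrix $F$ maps $\mathcal B$ into $\mathcal A$ and vanishes on $\mathcal B^\perp$. Also $C$ preserves $\mathcal B$, and $F^T$ vanishes on $\mathcal B$. Hence $F=0$ and $C=I$. The diagonal blocks of $\widetilde M^2$ equal $C$, and its other blocks are $F$, $E^2$, their transposes, or zero.
\end{proof}

Put $L_0=X\times\{0\}$ and $L_1=Y\times\{1\}$. These sets lie in one component $\Gamma$ of $\widetilde G$, and the edges between them are the only edges from nonpositive to positive levels. For $i\ge1$, let $L_{i+1}$ be the set of vertices of positive level at distance $i$ from $L_1$. Let $L_{-i}$ be the set of vertices of nonpositive level at distance $i$ from $L_0$. These sets are layers of $\Gamma$, so the blocks of $\widetilde M$ satisfy \eqref{Blocks}.

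We determine the layers with $i\ge1$; the others follow by symmetry. In this section, predecessors and successors refer to the layers. Let $\K_i=\ker B_{i-1}\subseteq\R^{L_i}$. We record three consequences of \eqref{Blocks} for $i\geq1$.
\begin{enumerate}[(O1)]
\item Each column of $B_i$ is a nonzero vector of $\K_i$, so each vertex of $L_{i+1}$ has at least two predecessors. If the columns of $B_i$ are independent, then $L_{i+2}=\emptyset$. In particular, $|L_i|\le4$ implies $|L_{i+1}|\ne1$, since a lone vertex would have degree at most $4$.
\item If $D_i=\lambda I$, then the columns of $B_i$ span $\K_i$, and the rows of $D_{i+1}+\lambda I$ lie in $\K_{i+1}$. For the first statement, note that $\lambda^2<1$ and that $B_iB_i^T$ acts on $\K_i$ as $1-\lambda^2$.
\item If $D_i=\lambda I$ and $\K_{i+1}$ is spanned by a vector $c$, then $D_{i+1}+\lambda I$ is a multiple of $cc^T$. So $\supp c$ is a clique or an independent set, it is joined to $L_{i+2}$, and the other vertices of $L_{i+1}$ have no neighbors outside $L_i$.
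\end{enumerate}
Also, if $\dim\K_i=2$ and $L_{i+1}$ consists of three vertices with different predecessor sets, then the three columns of $B_i$ are pairwise independent. In that case $\K_{i+1}$ is spanned by a vector with no zero entry.

Say that $i$ has \emph{type $(p,p')$} if $|L_{i-1}|=p$, $|L_i|=p'$, and $B_{i-1}$ has rank one and no zero entry.

\begin{lemma}\label{Step}
Let $i\ge1$.
\begin{enumerate}[(1)]
\item If $i$ has type $(2,2)$, then either $L_i$ induces $K_2$ and $i+1$ has type $(2,2)$, or $L_i$ is independent and $i+1$ has type $(2,3)$.
\item If $i$ has type $(3,2)$, then $L_i$ is independent and $i+1$ has type $(2,2)$.
\item If $i$ has type $(3,3)$, then either $L_i$ is a triangle and is the last layer, or $L_i$ and $L_{i+1}$ are independent, the edges between them form a $6$-cycle, and $i+2$ has type $(3,3)$.
\item If $i$ has type $(2,3)$, then either $L_i,L_{i+1}$ are the last two layers of a cap, or they are the middle layers of a bead $\mathsf B$ or $\mathsf C$ and $i+2$ has type $(3,2)$.
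\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=|L_{i-1}|$, let $B_{i-1}=\sigma ab^T$, and let $\varepsilon$ be the number of edges inside $L_i$. Then $\K_i=b^\perp$. By \eqref{Blocks}, $b$ is an eigenvector of $D_i$. Since $b$ has no zero entry, $D_i$ is scalar when $\varepsilon=0$.

If $|L_i|=2$, then $\K_i$ is spanned by a vector with no zero entry. So $B_i$ has rank one and no zero entry, and $|L_{i+1}|=5-p-\varepsilon$. This number is not $1$, which proves (1) and (2).

Now let $|L_i|=3$. There are $3(5-p)-2\varepsilon$ edges between $L_i$ and $L_{i+1}$. We first exclude $|L_{i+1}|=2$. If $B_i$ had rank two, then $L_{i+1}$ would be the last layer and its vertices would have degree at most $4$. If $B_i$ had rank one, then the two vertices would have the same predecessors. The number of edges would be even, so $p=3$. At least two vertices of $L_i$ would have two successors, and hence no neighbor in $L_i$. Thus $\varepsilon=0$, and (O2) gives rank two, a contradiction.

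So $L_{i+1}$ is empty or has at least three vertices, and $3(5-p)-2\varepsilon$ is $0$ or at least $6$. This leaves $(p,\varepsilon)=(3,3),(3,0),(2,1),(2,0)$. The first of these is the triangle in (3).

\case{Case 1: $(p,\varepsilon)=(3,0)$.} The six edges reach exactly three vertices and form a $6$-cycle. By (O3), $L_{i+1}$ is a triangle or is independent, and it is joined to $L_{i+2}$ by a block of rank one. A triangle would give $|L_{i+2}|=1$. So $L_{i+1}$ is independent and $|L_{i+2}|=3$.

\case{Case 2: $(p,\varepsilon)=(2,1)$.} Let $L_i=\{y_1,y_2,y_3\}$ with $y_1\sim y_2$. The seven edges reach exactly three vertices, all adjacent to $y_3$. We may label them $z_1,z_2,z_3$, with predecessor sets $\{y_2,y_3\}$, $\{y_1,y_3\}$ and $L_i$. Hence $L_{i+1}$ is joined to $L_{i+2}$ by a block of rank one. The degree of $z_1$ shows that $L_{i+2}\ne\emptyset$, and the degree of $z_3$ then gives $|L_{i+2}|=2$. So $z_1z_2$ is the only edge inside $L_{i+1}$, as in bead $\mathsf C$.

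\case{Case 3: $(p,\varepsilon)=(2,0)$.} Here $D_i=\lambda I$ and $B_i$ has rank two. The nine edges reach three or four vertices.

Suppose they reach three. Then $L_i$ is joined to $L_{i+1}$ and $\dim\K_{i+1}=1$. By (O3), either $L_{i+1}$ is a triangle and is the last layer, or it is independent and $i+2$ has type $(3,2)$. These are the cap and bead $\mathsf B$.

Suppose they reach four. Then the predecessor sets are $L_i$ and its three $2$-subsets. The columns of $B_i$ are pairwise independent, so every nonzero vector of $\K_{i+1}$ has at least three nonzero entries. Consequently each vertex of $L_{i+2}$ has three or four predecessors. By (O2), no vertex of $L_{i+1}$ has exactly one neighbor in $L_{i+1}$. So the number $\varepsilon'$ of edges inside $L_{i+1}$ is $0$ or at least $3$.

There are $11-2\varepsilon'$ edges from $L_{i+1}$ to $L_{i+2}$. This number is nonzero, hence at least $6$ by (O1), and so $\varepsilon'=0$. Therefore $D_{i+1}=-\lambda I$, and $L_{i+2}$ has three vertices, with $4$, $4$ and $3$ predecessors. By (O2), $B_{i+1}$ has rank two, so $\dim\K_{i+2}=1$. The three vertices have $1$, $1$ and $2$ neighbors outside $L_{i+1}$, which contradicts (O3).
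\end{proof}

Say that $i$ has \emph{double type} if $L_{i-1}=X_1\cup X_2$ and $L_i=Y_1\cup Y_2$, the block $B_{i-1}=\sigma_1a_1b_1^T+\sigma_2a_2b_2^T$ has the form in the definition of a double link, and $b_1^TD_ib_2\ne0$.

\begin{lemma}\label{DoubleStep}
Let $i\ge1$ have double type. Then one of the following holds:
\begin{enumerate}[(1)]
\item $L_i$ induces $K_4$ and is the last layer;
\item $L_i$ is a rung with pairs $Y_1,Y_2$, and it is joined to a last layer inducing $K_2$;
\item $L_i$ is a rung with pairs $Y_1,Y_2$, and $i+1$ has double type with the same pairs in $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_l'$ be a unit vector on $Y_l$ orthogonal to $b_l$, so that $\K_i=\spn(b_1',b_2')$. By \eqref{Blocks}, $D_i$ preserves $\K_i$ and its orthogonal complement. Hence
\[
D_i[Y_1,Y_2]=\rho\, b_1b_2^T+\rho'\,b_1'b_2'^{\,T}\quad\text{with }\rho\ne0.
\]
By (O1), each vertex of $L_{i+1}$ has predecessor set $Y_1$, $Y_2$ or $L_i$. So the two vertices of $Y_l$ have the same number $n_l$ of successors. By regularity, all four vertices of $L_i$ have the same number $\mu\in\{1,2\}$ of neighbors in the opposite pair. If $\varepsilon_l\in\{0,1\}$ counts the edges inside $Y_l$, then $n_l=3-\mu-\varepsilon_l\le2$. Thus $|L_{i+1}|\le4$. If $L_{i+1}=\emptyset$, we have (1), and $|L_{i+1}|\neq1$ by (O1).

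\case{Case 1: $|L_{i+1}|=2$.} If the two predecessor sets differ, then $L_{i+1}$ is the last layer and contains a vertex of degree at most $3$. So they are equal, and some $n_l$ equals $2$. Then $\mu=1$, so $n_1,n_2\ge1$, and both predecessor sets are $L_i$. Hence $L_i$ is a rung. Each vertex of $L_{i+1}$ has one more neighbor, so $L_{i+2}=\emptyset$ by (O1). This gives (2).

\case{Case 2: $|L_{i+1}|=3$.} Up to symmetry, the predecessor sets are $Y_1,Y_1,Y_2$ or $Y_1,Y_2,L_i$. In the first case, all vectors of $\K_{i+1}$ vanish at the third vertex, so it has no successor. In the second case, $L_{i+1}$ is joined to $L_{i+2}$, and the third vertex forces $|L_{i+2}|\le1$, so $L_{i+2}=\emptyset$. In both cases some vertex has degree at most $4$, a contradiction.

\case{Case 3: $|L_{i+1}|=4$.} Then $n_1=n_2=2$, so $L_i$ is a rung, and $B_i=\sigma_1'b_1'c_1^T+\sigma_2'b_2'c_2^T$ has the required form. The block $D_i[Y_1,Y_2]$ is supported on a perfect matching, so it has rank two and $\rho'\ne0$. By \eqref{Blocks}, $\sigma_2'\rho'+\sigma_1'c_1^TD_{i+1}c_2=0$. Hence $c_1^TD_{i+1}c_2\ne0$, which gives (3).
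\end{proof}

\begin{lemma}\label{LinkedCase}
If $n>8$ and $M$ has a link or a double link, then $G$ is a necklace, a hexagon chain or a ladder.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Step} or Lemma \ref{DoubleStep} repeatedly, in both directions from $(L_0,L_1)$. This shows that $\Gamma$ is a linear necklace, hexagon chain or ladder, except that it may continue forever in either direction.

Since $G$ is connected, $\Gamma$ projects onto $G$. Two vertices of $\Gamma$ have the same image exactly when they differ by a shift of levels that preserves $\Gamma$. If no nonzero shift preserves $\Gamma$, then $\Gamma\cong G$ and we are done. Otherwise $\Gamma$ is infinite in both directions and $G=\Gamma/\langle\tau\rangle$ for a nonzero shift $\tau$.

We check that $\tau$ permutes the layers. In a necklace or hexagon chain, every vertex has a neighbor in each adjacent layer, and among any three consecutive layers two consecutive ones are joined. So vertices of $L_i$ and $L_j$ are at distance $j-i$ whenever $j\ge i+2$. It follows that two vertices share a layer exactly when they are equidistant from all but finitely many vertices. In a ladder, two vertices form a pair exactly when they have four common neighbors, and two pairs share a layer exactly when the edges between them form a perfect matching. In each case the layers are determined by the graph, so $\tau$ permutes them.

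The automorphism $\tau$ has no finite orbit, so it acts on the sequence of layers as a translation. Since $n>8$, it moves each layer at least three places. Therefore $G$ is a cyclic necklace, hexagon chain or ladder.
\end{proof}

\section{Proof of Theorem \ref{Main} for Matrices without a Link}\label{Unlinked}

In this section we assume that $M$ has no link and no double link. We show that $G$ is $Q_5$ or is small. Links will be recognized in the following way.

\begin{lemma}\label{Criterion}
Let $X,Y$ be disjoint sets of size $2$ or $3$, and let $M[X,Y]=\sigma ab^T$ have no zero entry. Suppose that every $z\notin X\cup Y$ with a neighbor in $X$ has no neighbor in $Y$ and satisfies $a^TM[X,z]=0$. Then $(X,Y)$ is a link.
\end{lemma}

\begin{proof}
The $(X,Y)$-block of $M^2=I$ reads $M[X,X]\,ab^T+ab^TM[Y,Y]=0$. So $a$ is an eigenvector of $M[X,X]$. The vector $Ma$ vanishes outside $X\cup Y$, and hence lies in $\spn(a,b)$.
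\end{proof}

\begin{lemma}\label{Pair}
Let $U=\{u,u'\}$, and let $T,Y$ be disjoint nonempty sets of common neighbors of $u$ and $u'$. Suppose that there are no edges between $T$ and $Y$, that $M[T,U]M[U,Y]=0$, and that $|T|+|Y|\ge4$. Then $|T|+|Y|=4$, the vertices $u,u'$ are nonadjacent, and their fifth neighbors are distinct.
\end{lemma}

\begin{proof}
There is an orthonormal basis $a,b$ of $\R^U$, with no zero entries, such that the columns of $M[U,T]$ are multiples of $a$ and those of $M[U,Y]$ are multiples of $b$. If the conclusion fails, then $N[U]$ consists of $U\cup T\cup Y$ and at most one further vertex $r$, which is a common neighbor of $u$ and $u'$. If there is no such vertex, omit the terms involving $r$ below.

Put $\kappa=a^TMb$. For $t\in T$ and $y\in Y$, the equations $b^TM^2\delta_t=0$ and $a^TM^2\delta_y=0$ read
\[
\kappa\,a^TM[U,t]+b^TM[U,r]\,m_{rt}=0,\qquad \kappa\,b^TM[U,y]+a^TM[U,r]\,m_{ry}=0.
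\]
If $\kappa\ne0$, then $r$ exists and is adjacent to all of $U\cup T\cup Y$, which is too many vertices. So $\kappa=0$, and $a,b$ are eigenvectors of $M[U,U]$. Now $a^TM^2b=0$ shows that $M[U,r]$ is a multiple of $a$ or of $b$. Add $r$ to $T$ or to $Y$ accordingly.

Then $Ma$ is a multiple of $a$ plus a vector with support $T$, and $Mb$ is a multiple of $b$ plus a vector with support $Y$. If $Y=\{y\}$, then $M\delta_y\in\spn(b,\delta_y)$, so $y$ has degree $2$. Hence $|Y|\ge2$, and similarly $|T|\ge2$. Thus $(U,T)$ is a link, a contradiction.
\end{proof}

Call a vertex $y$ \emph{thin from $v$} if $y\in N_3(v)$ and $y$ has exactly two predecessors. The next two lemmas show that thin vertices are rare.

\begin{lemma}\label{Triple}
Let $y$ be thin from $v$, with predecessor set $U=\{u,u'\}$, and let $\Y=N[y]\setminus U$. Then at most two common neighbors of $u$ and $u'$ have no neighbor in $\Y$.
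\end{lemma}

\begin{proof}
Let $T^+$ be the set of these common neighbors, and suppose $|T^+|\ge3$. Since $\Y\subseteq N_3(v)\cup N_4(v)$, the set $T^+$ contains the common predecessor set $T$ of $u$ and $u'$. Also $T^+\cap\Y=\emptyset$. Apply Lemma \ref{Pair} to $U$, $T^+$ and $\{y\}$. It gives $|T^+|=3$, and the neighborhoods of $u$ and $u'$ are $T^+\cup\{y,r\}$ and $T^+\cup\{y,r'\}$ with $r\ne r'$.

Each of the three vertices of $\Y\setminus\{y\}$ is adjacent to $u$ or has a second common neighbor with $u$. So it equals $r$ or is adjacent to $r$. Whether or not $r\in\Y$, it follows that $r$ has three neighbors in $\Y$. Thus $r$ has at most one neighbor outside $\Y\cup\{u\}$, so it cannot lie in $N_1(v)$ or $N_2(v)$. Hence $r$ is thin from $v$, with predecessors $u$ and some $x$, and $x$ has predecessor set $T$. In the same way, $r'$ has predecessors $u'$ and some $x'$ with predecessor set $T$. Note that $x,x'\notin U$.

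If $x\ne x'$, then a vertex $t\in T$ has neighbors $v,u,u',x,x'$. A vertex of $N_1(v)\setminus T$ is then nonadjacent to $t$ and has only the neighbor $v$ in common with it. So $x=x'$. Moreover $x\notin T^+$, since otherwise $x$ would be adjacent to $u,u',r,r'$ and to at least two vertices of $T$.

Each $t\in T^+$ is nonadjacent to $r$, so $x$ is their second common neighbor, and
\[
m_{ru}M[u,T^+]+m_{rx}M[x,T^+]=0.
\]
Hence, for $X=U\cup\{x\}$, the block $M[X,T^+]$ has rank one and no zero entry. The other neighbors of $X$ are $y,r,r'$. These have no neighbors in $T^+$, and their common neighbors with vertices of $T^+$ lie in $X$. By Lemmas \ref{Paths} and \ref{Criterion}, $(X,T^+)$ is a link, a contradiction.
\end{proof}

\begin{corollary}\label{Twins}
If $y$ is thin from $v$, then its two predecessors have the same predecessor set $T$, with $|T|=2$, and no third vertex of $N_2(v)$ has predecessor set $T$.
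\end{corollary}

\begin{proof}
Lemma \ref{Triple} gives $|T|=2$. So $v$ is thin from $y$, with predecessor set $T$. Apply Lemma \ref{Triple} again with $v$ and $y$ interchanged.
\end{proof}

\begin{lemma}\label{TwoThin}
For any $v$, no vertex of $N_2(v)$ is a predecessor of two vertices that are thin from $v$.
\end{lemma}

\begin{proof}
Suppose $U=\{u,u'\}$ consists of two such vertices. By Corollary \ref{Twins}, they have the same predecessor set $T=\{t,t'\}$, and $t,t'$ have the same predecessor set $S=\{s,s'\}$. We have $M[S,T]M[T,U]=0$ and $N[S]\cap N[U]=T$. By Lemma \ref{Pair}, $t$ and $t'$ are nonadjacent and have distinct fifth neighbors $r$ and $r'$. Let $R=\{r,r'\}$, which is contained in $N_2(v)\cup N_3(v)$. Write
\[
M[S,T]=\sigma_1da^T,\qquad M[T,U]=\sigma_2bc^T,
\]
where $d,a,b,c$ are unit vectors with supports $S,T,T,U$, and $a\perp b$. Comparing $v$ with $t$ gives $M[v,S]\,d=0$.

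\case{Case 1: $\kappa=a^TMb\ne0$.} The equation $b^TM^2\delta_s=0$ reads
\begin{equation}\label{Kappa}
\kappa\sigma_1d_s+b_tm_{tr}m_{rs}+b_{t'}m_{t'r'}m_{r's}=0.
\end{equation}
So $s$ has a neighbor in $R$. The same holds for $s'$, and similarly for $u$ and $u'$. No vertex of $R$ has neighbors in both $S$ and $U$. We may therefore assume that $r$ is joined to $S$ and $r'$ is joined to $U$. Then $r\in N_2(v)$ and $r'\in N_3(v)$, and by \eqref{Kappa} the row $M[r,S]$ is a nonzero multiple of $d^T$.

Apply Lemma \ref{Paths} to $r$ and $t'$. The contribution of $S$ to the sum is nonzero, so $r\sim r'$. Thus $r$ has at most one predecessor outside $S$. Now apply Lemma \ref{Paths} to $r$ and $v$. The contribution of $S$ is zero, so $r$ has no predecessor outside $S$. Hence $t,t',r$ all have predecessor set $S$, contrary to Corollary \ref{Twins}.

\case{Case 2: $a^TMb=0$.} The diagonal matrix $M[T,T]$ has the eigenvector $a$, so it equals $\lambda I$ for some $\lambda$. Thus
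\[
Ma=\lambda a+\sigma_1d+a',\qquad Mb=\lambda b+\sigma_2c+b',
\]
where $a',b'$ have support $R$ and form a basis of $\R^R$. Put
\[
g=Md-\sigma_1a+\lambda d,\qquad h=Mc-\sigma_2b+\lambda c.
\]
These vectors are supported in the disjoint sets $N[S]\setminus T$ and $N[U]\setminus T$. From $M^2a=a$ and $M^2b=b$ we obtain
\begin{equation}\label{Rung}
Ma'=(1-\lambda^2-\sigma_1^2)a-\lambda a'-\sigma_1g,\qquad
Mb'=(1-\lambda^2-\sigma_2^2)b-\lambda b'-\sigma_2h.
\end{equation}
Let $P=\supp g\setminus R$ and $Q=\supp h\setminus R$. We have $m_{tr}\delta_r=a_ta'+b_tb'$, and similarly for $r'$. So by \eqref{Rung}, the neighbors of $r$ outside $T\cup R$ are exactly the vertices of $P\cup Q$, and the same is true of $r'$. In particular, $|P|+|Q|\le4$.

\case{Claim \#1:} If $P\cap S=\emptyset$, then $|P|\ge3$. Likewise, if $Q\cap U=\emptyset$, then $|Q|\ge3$.

\case{Proof of Claim \#1:} If $P\cap S=\emptyset$, there are no edges between $S$ and $R$, so $\supp g=P$. The space $\mathcal W=\spn(d,a,a',g)$ contains $Md$, $Ma$ and $Ma'$. It also contains $Mg=d-\sigma_1Ma+\lambda Md$, so it is invariant. There are no edges between $P$ and $T$.

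If $g=0$, then $\spn(d,a)$ is invariant, contradicting $a'\ne0$. If $P=\{p\}$, then $M\delta_p\in\mathcal W$, so all neighbors of $p$ lie in $S\cup R$ and $p$ has degree at most $4$. Suppose $|P|=2$. By \eqref{Rung}, $M[P,R]\,b'=0$ and $M[P,R]\,a'=-\sigma_1g$, so $M[P,R]$ has rank one with column space spanned by $g$. Since $Mg\in\mathcal W$, it is a multiple of $ga'^{\,T}$. As $a^TMa'=\|a'\|^2\ne0$, the pair $(S\cup P,\,T\cup R)$ is a double link, a contradiction. The argument for $Q$ is the same.

\case{Claim \#2:} $P\cap S=\emptyset$.

\case{Proof of Claim \#2:} Suppose $s\in P$. Then the neighbors of $s$ are $v,t,t',r,r'$. Each of the three vertices of $N_1(v)\setminus S$ needs a second common neighbor with $s$, and this must lie in $R$. So these three vertices lie in $P$, and together with $s$ and $t$ they are all the neighbors of $r$. But then $t$ is the only common neighbor of the nonadjacent vertices $r$ and $u$.

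\medskip
By the two claims, $|P|\ge3$, and hence we may assume $Q=\{u\}$. Then $u$ is joined to $T\cup R$ and has just one more neighbor, while $u'$ has no neighbor in $R$. If $z\notin T\cup U$ is a neighbor of $u'$, then $c^TM[U,z]=h_z=0$, so $z\sim u$. Thus $u'$ has at most one neighbor outside $T$, a contradiction.
\end{proof}

\begin{corollary}\label{Growth}
For any $v$, at most two vertices are thin from $v$, and every vertex of $N_i(v)$ with $i\ge4$ has at least three predecessors.
\end{corollary}

\begin{proof}
Corollary \ref{Twins} assigns a pair $T\subseteq N_1(v)$ to each thin vertex. By that corollary and Lemma \ref{TwoThin}, different thin vertices receive different pairs. Suppose two pairs $T,T'$ share a vertex $t$. Then the neighbors of $t$ are $v$ and four vertices whose predecessors lie in $T\cup T'$. A vertex of $N_1(v)\setminus(T\cup T')$ has only the neighbor $v$ in common with $t$, which is impossible. So the pairs are disjoint, and there are at most two.

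Now suppose $w\in N_i(v)$, with $i\ge4$, has only two predecessors $u,u'$. Moving $v$ along a shortest path, we may assume $i=4$. The common predecessors of $u$ and $u'$ have no neighbor in $N[w]\setminus\{u,u'\}$. Since $w$ is thin from a neighbor of $v$, Lemma \ref{Triple} shows that there are only two of them. So $u$ and $u'$ are both thin from $v$, contrary to Lemma \ref{TwoThin}.
\end{proof}

\begin{lemma}\label{Cube}
If $G$ has diameter at least $5$, then $G\cong Q_5$.
\end{lemma}

\begin{proof}
Let $x,y$ be at distance $5$, and put $I_i=N_i(x)\cap N_{5-i}(y)$. Predecessors are taken from $x$. For $i=2,3$, each vertex of $I_i$ has at least two neighbors in $I_{i-1}$ and at least two in $I_{i+1}$, and so at most three in either.

\case{Claim \#1:} No vertex of $I_3$ is thin from $x$.

\case{Proof of Claim \#1:} Suppose $u\in I_3$ is thin. Let its predecessors be $t,t'$, let their predecessors be $s,s'$, and let $v_1,v_2,v_3$ be the other neighbors of $x$. By Lemma \ref{TwoThin}, $t$ and $t'$ are not both thin from $y$. So we may assume that $t$ has three neighbors $u,u_1,u_2$ in $I_3$. Let $u_3\ne u$ be a neighbor of $t'$ in $I_3$. By Lemma \ref{TwoThin}, each $u_i$ has three predecessors.

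Fix $i$. Let the predecessors of $u_i$ be $t^*,f,f'$, where $t^*=t$ for $i=1,2$ and $t^*=t'$ for $i=3$. By Lemma \ref{Paths}, $f$ and $f'$ have the same set $J$ of neighbors among $v_1,v_2,v_3$, and each of $s,s'$ is adjacent to $f$ or $f'$. Corollary \ref{Twins} gives $J\ne\emptyset$. In particular, $f,f'\notin\{t,t'\}$, so $u_1,u_2,u_3$ are distinct. The vertices $f,f'$ are not both thin from $y$, so together they send at most five edges to $I_1$. Hence $2|J|+2\le5$, and $|J|=1$.

Call a vertex of $N_2(x)$ \emph{light} if it has exactly one neighbor among $v_1,v_2,v_3$. Thus $f$ and $f'$ are light, and each is adjacent to $s$ or $s'$. The vertex $s$ has two neighbors besides $x,t,t'$, and each $v_j$ equals or is adjacent to one of these two. So $s$ has at most one light neighbor, and so does $s'$. It follows that $\{f,f'\}$ does not depend on $i$. After relabeling, the neighbors of $f$ are $s,v_1,u_1,u_2,u_3$, and those of $f'$ are $s',v_1,u_1,u_2,u_3$.

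Let $z_1,z_2$ be the neighbors of $v_1$ other than $x,f,f'$. They are not among $t,t'$, and they are not equal or adjacent to any $u_i$. Comparing $z_j$ with $f$ shows that $z_j\in N[s]$. Hence $\{z_1,z_2\}=\{s,p\}$, where $p$ is the neighbor of $s$ other than $x,t,t',f$. Then $v_1\sim s$, so $p=v_1$. This is impossible because $p\sim v_1$, and the claim is proved.

\medskip
By Claim \#1 and symmetry, each vertex of $I_2$ has two neighbors in $I_1$ and three in $I_3$. Each vertex of $I_3$ has three neighbors in $I_2$ and two in $I_4$.

\case{Claim \#2:} Distinct vertices of $I_2$ have distinct predecessor sets.

\case{Proof of Claim \#2:} Suppose $t,t'\in I_2$ both have predecessor set $S$. The columns $M[S,t]$ and $M[S,t']$ are both orthogonal to $M[S,x]$, so they are parallel. By Lemma \ref{Paths}, $t$ and $t'$ have another common neighbor $u$, necessarily in $I_3$. The third predecessor of $u$ then also has predecessor set $S$. So $x$ is thin from $u$, and the vertices of $S$ have three predecessors from $u$. This contradicts Corollary \ref{Twins} and proves the claim.

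\medskip
We may therefore regard $I_2$ as the edge set of a simple graph $H$ on $I_1$. By Lemma \ref{Paths}, the three predecessors of a vertex of $I_3$ form a triangle of $H$. Symmetrically, $I_3$ is the edge set of a simple graph $H'$ on $I_4$, and each vertex of $I_2$ gives a triangle of $H'$.

Suppose two vertices of $I_3$ have the same predecessor set $X$. Two edges of $H'$ lie in at most one triangle, so the three vertices of $X$ have the same set $Y$ of three successors. The block $M[I_1,X]$ has rank at least two and $M[I_1,X]M[X,Y]=0$. Hence $M[X,Y]$ has rank one, and $(X,Y)$ is a link by Lemma \ref{Criterion}, a contradiction.

So every edge of $H$ lies in three distinct triangles. Since $|I_1|\le5$, we get $H=K_5$, and $I_1,I_2,I_3$ are the subsets of sizes $1,2,3$ of a $5$-set, with adjacency given by inclusion. Likewise $H'=K_5$. All edges of $G$ are now accounted for. The four predecessors of a vertex of $I_4$ are triples, and every pair contained in one of them is contained in at least two. They cover at most six pairs, so they are the four triples in a $4$-set. Two vertices of $I_4$ have only one common predecessor, so they give different $4$-sets. Therefore $G\cong Q_5$.
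\end{proof}

\begin{lemma}\label{Small}
If $G$ has diameter at most $4$, then $n\le28$.
\end{lemma}

\begin{proof}
Since $n$ is even, it is enough to prove $n\le29$. Choose $v$ so that $k=|N_2(v)|$ is as small as possible, and abbreviate $N_i(v)$ to $N_i$. Let $m=|N_3|$, let $j\le2$ be the number of thin vertices, and let $e_i$ be the number of edges between $N_{i-1}$ and $N_i$. By Corollary \ref{Growth},
\[
2k\le e_2\le20,\qquad 3m-j\le e_3\le5k-e_2\le3k,\qquad 3|N_4|\le e_4\le2m+j.
\]
Write $N_1=\{v_1,\dots,v_5\}$, and call the predecessor set of a vertex of $N_2$ its \emph{block}.

\case{Case 1: $k\le9$.} If $m\le8$, then $|N_4|\le6$ and $n\le6+9+8+6=29$. Suppose $m\ge9$. Then $e_3\ge25$, so $k=9$ and $e_2\geq18$. Hence $N_1$ contains at most one edge.

Suppose $N_1$ contains the edge $v_1v_2$. Then $e_2=18$ and all blocks have size two. Each of the nine nonadjacent pairs in $N_1$ must be a block, so no block is repeated and $j=0$. Thus $e_3=27$ and $N_2$ is independent. But then the vertex with block $\{v_1,v_3\}$ has only the neighbor $v_1$ in common with $v_2$, a contradiction.

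So $N_1$ is independent and $e_2=20$. This forces $m=9$, $j=2$ and $e_3=25$. Hence $N_2$ is independent and no vertex of $N_3$ has more than three predecessors. By the proof of Corollary \ref{Growth}, we may assume that $\{v_1,v_2\}$ and $\{v_3,v_4\}$ each occur twice as blocks. Of the other five blocks, four contain $v_5$. The intersections of these five blocks with $\{v_1,\dots,v_4\}$ have total size $8$. Listing the block without $v_5$ first, the possible sizes are
\[
(2;3,1,1,1),\qquad(2;2,2,1,1),\qquad(3;2,1,1,1),\qquad(4;1,1,1,1).
\]
Each of the four pairs $\{v_a,v_b\}$ with $a\le2<b\le4$ lies in a block, and the first three options cover at most three of these pairs. So some $z\in N_2$ has block $\{v_1,\dots,v_4\}$, and for each $a\le4$ some $z_a\in N_2$ has block $\{v_a,v_5\}$. The unique successor of $z$ must be the second common neighbor of $z$ and $z_a$ for every $a$. It then has five predecessors, a contradiction.

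\case{Case 2: $k=10$.} By the choice of $v$, every vertex has ten vertices at distance two. So $G$ is triangle-free, and vertices at distance two have exactly two common neighbors. In particular, no block is repeated, so $j=0$ and $m\le10$.

We use the usual count for such graphs \cite{Mulder}. Let $w\in N_4$ have a predecessor $u$. Each predecessor of $u$ has a second common neighbor with $w$, and these vertices are distinct. So $w$ has at least four predecessors, and $|N_4|\le m/2$. If $m\le9$, then $n\le16+9+4=29$.

Let $m=10$. Then $N_2$ is independent and each vertex of $N_3$ has exactly three predecessors. Each vertex of $N_2$ is adjacent to none or two of the predecessors of a given vertex of $N_4$. Counting these adjacencies shows that a vertex of $N_4$ has an even number of predecessors. So it has four, and it has exactly one neighbor in $N_4$.

Suppose $ww'$ is an edge in $N_4$, and let $u$ be a predecessor of $w$. The second common neighbor $u'$ of $u$ and $w'$ lies in $N_3$, and its neighbors are $u$, $w'$ and its three predecessors. A predecessor of $u$ is then nonadjacent to $u'$ and has only the neighbor $u$ in common with it, a contradiction. So $N_4=\emptyset$ and $n=26$.
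\end{proof}

A graph satisfying the hypothesis of Theorem \ref{Main} has $n>8$. If its orthogonal matrix has a link or double link, Lemma \ref{LinkedCase} applies. Otherwise Lemmas \ref{Cube} and \ref{Small} give $G\cong Q_5$. Theorem \ref{Main} is now proved.

\section{Further Observations and Related Problems}\label{Further}

Let $f_r(n)$ be the number of isomorphism classes of connected $r$-regular graphs with $q(G)=2$ and at most $n$ vertices. By \cite{Regular}, $f_r$ is bounded for $r\le3$, and $f_4(n)=n/2+O(1)$. Theorem \ref{Main} determines the growth for $r=5$.

\begin{corollary}\label{Count}
We have $f_5(n)=\gamma^{n+o(n)}$, where $\gamma\approx1.2046$ is the positive root of $x^{10}=x^8+2$.
\end{corollary}

\begin{proof}
The beads have $2$, $10$ and $10$ vertices. So the number $w_n$ of sequences of beads with $n$ vertices in all satisfies $w_n=w_{n-2}+2w_{n-10}$, and $w_n=\Theta(\gamma^n)$ for even $n$. There are at most $w_n+w_{n-16}$ necklaces of order $n$, and a bounded number of hexagon chains and ladders. Theorem \ref{Main} now gives the upper bound.

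In a linear necklace, the layers are the distance sets from the first triangle. So a graph of order $n$ arises from at most $n^3$ sequences of beads. Together with Lemma \ref{Existence}, this gives the lower bound.
\end{proof}

The chain structure in Theorem \ref{Main} does not persist in higher degree. The construction below uses blocks of rank one, as do the candle matrices and the products in \cite{CK}. It is also related to the unitary matrices supported on line digraphs in \cite{Severini}.

\begin{proposition}\label{Wild}
Let $r\ge6$. Every connected cubic graph is a minor of a connected $r$-regular graph with $q(G)=2$, and $f_r(n)=n^{\Theta(n)}$.
\end{proposition}

\begin{proof}
Let $H$ be a connected cubic graph on $2m$ vertices. Take a set $V_x$ of three vertices for each vertex $x$ of $H$, and a set $V_e$ of two vertices for each edge $e$. Join $V_x$ to $V_e$ whenever $x\in e$. The resulting graph $G_H$ is connected and $6$-regular, has $12m$ vertices, and contains a subdivision of $H$.

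Choose orthonormal bases $(a_{x,e})_{e\ni x}$ of $\R^{V_x}$ and $(b_{x,e})_{x\in e}$ of $\R^{V_e}$ with no zero entries. The matrix
\[
\sum_{x\in e}\bigl(a_{x,e}b_{x,e}^T+b_{x,e}a_{x,e}^T\bigr)
\]
is orthogonal and lies in $\mathcal S(G_H)$. Hence the $r$-regular graph $G_H\Box Q_{r-6}$ has $q$-value $2$. It determines $G_H$, because connected graphs factor uniquely into Cartesian primes \cite{Sabidussi}. In turn $G_H$ determines $H$, since the sets $V_x$ and $V_e$ are its classes of vertices with equal neighborhoods.

For $m\ge3$, add to the cycle $(1,2,\dots,2m)$ a perfect matching between $\{1,\dots,m\}$ and $\{m+1,\dots,2m\}$ that pairs $1$ with $m+1$ and $m$ with $2m$. This gives $(m-2)!$ connected cubic graphs, and each isomorphism class occurs at most $2m\cdot3^{2m}$ times. The lower bound on $f_r(n)$ follows. The upper bound holds because there are only $n^{O(n)}$ graphs of degree $r$ on at most $n$ vertices.
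\end{proof}

Problem 6.5 of \cite{Regular} asks whether, for each $r$, all sufficiently large connected $r$-regular graphs with $q(G)=2$ have even order. Joined duplication in the simplest necklaces answers this.

\begin{proposition}\label{Odd}
There are infinitely many connected $r$-regular graphs of odd order with $q(G)=2$ if and only if $r$ is even and $r\ge6$.
\end{proposition}

\begin{proof}
A regular graph of odd degree has even order, and the case $r\le4$ is settled in \cite{Regular}. Let $r\ge6$ be even and let $k$ be odd. Start from the cyclic necklace with $3k$ beads of type $\mathsf A$. Use joined duplication to enlarge every third bead to $K_{r-3}$. The resulting graph has $q$-value $2$. Any three consecutive layers contain $r+1$ vertices, so it is $r$-regular, and its order $k(r+1)$ is odd.
\end{proof}

What remains of the classification in degree five is a finite problem, which we have not solved. By Lemma \ref{LinkedCase}, for $n>8$ only matrices with no link and no double link need to be considered, so Corollary \ref{Growth} applies to them.

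\begin{problem}
List the connected $5$-regular graphs with $q(G)=2$ that have at most $28$ vertices and diameter at most $4$.
\end{problem}

Regularity was used throughout Sections \ref{Linked} and \ref{Unlinked}, but the definition of a link and Lemma \ref{Cover} do not depend on it.

\begin{problem}
Describe all but finitely many of the connected graphs with maximum degree five and $q(G)=2$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ahmadi} B. Ahmadi, F. Alinaghipour, M. S. Cavers, S. Fallat, K. Meagher, and S. Nasserasr. Minimum number of distinct eigenvalues of graphs. \emph{Electron. J. Linear Algebra}, 26:673--691, 2013.

\bibitem{Sparsity} W. Barrett, S. Fallat, V. Furst, F. Kenter, S. Nasserasr, B. Rooney, M. Tait, and H. van der Holst. Sparsity of graphs that allow two distinct eigenvalues. arXiv:2206.08860, 2022.

\bibitem{Regular} W. Barrett, S. Fallat, V. Furst, S. Nasserasr, B. Rooney, and M. Tait. Regular graphs of degree at most four that allow two distinct eigenvalues. arXiv:2305.10562, 2023.

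\bibitem{CK} E. Culver and M. Kempton. Two distinct eigenvalues from a new graph product. arXiv:2501.04297, 2025.

\bibitem{LOS} R. H. Levene, P. Oblak, and H. \v{S}migoc. A Nordhaus--Gaddum conjecture for the minimum number of distinct eigenvalues of a graph. \emph{Linear Algebra Appl.}, 564:236--263, 2019.

\bibitem{LMT} M. Levit, B. Mohar, and B. Tayfeh-Rezaie. Orthogonal signed graphs of degree 5. arXiv:2609.08735, 2026.

\bibitem{McKeeSmyth} J. McKee and C. Smyth. Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$. \emph{J. Algebra}, 317:260--290, 2007.

\bibitem{Mulder} M. Mulder. $(0,\lambda)$-graphs and $n$-cubes. \emph{Discrete Math.}, 28:179--188, 1979.

\bibitem{Sabidussi} G. Sabidussi. Graph multiplication. \emph{Math. Z.}, 72:446--457, 1960.

\bibitem{Severini} S. Severini. On the digraph of a unitary matrix. \emph{SIAM J. Matrix Anal. Appl.}, 25:295--300, 2003.

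\bibitem{Stanic} Z. Stani\'c. Signed graphs with two eigenvalues and vertex degree five. \emph{Ars Math. Contemp.}, 22:\#P1.10, 2022.

\end{thebibliography}

\end{document}
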